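\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ff}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bLP}{\beta_{\mathrm{LP}}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Optimal node repair on every connected graph\\ with $k+1$ helpers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the nodes of a storage code are joined by a graph, the helpers of a failed node can pass their data through one another and combine it on the way. Patra and Barg bounded the resulting communication from below by a linear program and asked for codes and protocols that exploit exchange between helpers. We show that their bound is asymptotically tight for the repair degree $d=k+1$. Over any finite field, we construct a single minimum storage regenerating code that comes arbitrarily close to the bound for every graph, every failed node, and every set of helpers. In fact it approaches every vector of edge loads that the cut conditions allow. For codes with two parities, this determines the least communication of repair, over all MDS codes and all interactive protocols, to within half the size of a node. We also find the optimal use of noisy edges, and show that on random graphs the new protocols reduce the overhead of tree-based repair by an unbounded factor. For $d>k+1$ we obtain only a sufficient condition on the loads.
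\end{abstract}

\section{Introduction}
A regenerating code stores a file on $n$ nodes so that any $k$ of them recover it and a lost node can be rebuilt from a small amount of data supplied by $d$ helpers \cite{Dimakis10}. Minimum storage regenerating (MSR) codes are the MDS codes for which this amount is as small as possible. The standard theory counts each downloaded symbol once, which presumes that every helper has a direct link to the failed node.

Patra and Barg \cite{PB21} removed this assumption by placing the nodes on a connected graph and charging for every edge that a symbol crosses. They found the optimal way to repair along a tree: a helper with many descendants forwards a linear combination of their data instead of the data itself. This method, called intermediate processing (IP), was later extended to other regenerating codes and to nonuniform download \cite{PB22,PB24}. On a general graph, however, nothing confines the helpers to a tree. For arbitrary protocols, \cite[Sec.~V]{PB21} gives a lower bound in the form of a linear program. It also gives a graph, with $d=k+1$, on which the program has value $6.75$ while IP costs $7$. No scheme of cost below $7$ was given, and the construction of such schemes was left as an open problem.

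We solve this problem for $d=k+1$. Theorem~\ref{thm:main} in Sec.~\ref{sec:bounds} states that the cut conditions behind the linear program are not only necessary but, up to an arbitrarily small excess, sufficient. One code serves all the failed nodes, and it does not depend on the graph. Since the theorem concerns the entire vector of edge loads, it applies equally to weighted edges, to edges of limited capacity, and to directed networks.

There are two difficulties. A random network code meets the cut conditions, but it delivers a linear map that depends on the network, whereas exact repair calls for the map dictated by the storage code. Moreover, the loads may be positive along directed cycles, so the helpers have to agree on an order of transmissions in which nobody waits forever. In Sec.~\ref{sec:network} we treat the data as polynomials and send them digit by digit, in the base of an irreducible polynomial $\pi$. We show that the maps computable in this way contain a nonempty set that is \emph{open} in the $\pi$-adic topology. In Sec.~\ref{sec:code} we assign a different $\pi$ to each network and each failed node, and use the Chinese remainder theorem to find one code that lies in all these open sets. Sec.~\ref{sec:examples} gives examples, including one in which product-matrix codes provably fall short under linear protocols. Sec.~\ref{sec:random} finds the optimal cost on Erd\H{o}s--R\'enyi graphs.

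We do not settle the case $d>k+1$, for which our construction covers only a subset of the feasible loads. The node size of our codes is very large, and we do not try to reduce it.

Several ingredients of the proof come from earlier work. The arrangement of the parity checks and the helper symbols follow Ye and Barg \cite{Ye17}, with matrix blocks in place of their Vandermonde columns. The generic choice of coefficients in Lemma~\ref{lem:base} is the argument of Koetter and M\'edard \cite{KM03}, and the use of a discrete valuation to express causality in cyclic networks is due to Li and Sun \cite{LS11}. Accepting a vanishing excess in return for long symbols is familiar from asymptotic interference alignment \cite{Cadambe13}. For functional repair, where the lost data need not be reproduced exactly, linear programming over cuts was used in \cite{Gerami11}. For the computation of a prescribed linear map on a network, the cut conditions are known to suffice for linear solvability in special cases and to fail in others \cite{AF14}. What is new here is the openness statement of Lemma~\ref{lem:open}, and the use of separate primes to fit one code to all networks.

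\section{Repair protocols and lower bounds}\label{sec:bounds}

\subsection{MSR codes and helper symbols}
Let $\ff=\ff_q$ and $[n]=\{1,\dots,n\}$. An $(n,k,l)$ MDS code is a set of $q^{kl}$ words $(C_1,\dots,C_n)\in(\ff^l)^n$ in which any $k$ coordinates determine the word. It follows that any $k$ coordinates take all possible values. For $k\le d\le n-1$ put
$$
r=d-k+1,\qquad \beta=l/r .
$$
The code is an $(n,k,d,l)$ MSR code if the following holds for every failed node $f$ and every set $D\subset[n]\setminus\{f\}$ of $d$ helpers. Each $i\in D$ can compute from $C_i$ a \emph{helper symbol} $S_i\in\ff^\beta$, and these symbols together determine $C_f$.

\subsection{The cut conditions}
Let $G$ be a graph on $[n]$. As in \cite{PB21}, repair takes place in the subgraph induced by $D\cup\{f\}$, which we assume to be connected. An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices of this subgraph with $u\in D$.

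A \emph{protocol} is a fixed finite list of transmissions, each with a prescribed arc and length. The message sent may be any function of the input of the sender and of the messages it has already received. At the end, $f$ must output $C_f$. The protocol is \emph{standard} if the input of helper $i$ is $S_i$, which is the setting of \cite{PB21}. It is \emph{unrestricted} if the input is $C_i$. The \emph{load} $x_e$ is the number of symbols of $\ff$ sent along the arc $e$, and the \emph{cost} is $\sum_e x_e$. For $A\subset D$ write
$$
x(A)=\sum_{u\in A,\ v\notin A}x_{uv}.
$$
Let $\cP$ be the set of nonnegative vectors $x$ that satisfy
\begin{equation}\label{eq:cut}
x(A)\ge\beta\min\{|A|,r\}\quad\text{for all }A\subset D,
\end{equation}
and let $\bLP=\min_{x\in\cP}\sum_e x_e$. This is the linear program of \cite[Sec.~V]{PB21}. We include a proof of the lower bound to make clear that it covers interactive protocols. The proof remains valid if $f$ may also send messages.

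\begin{lemma}[\!\!\cite{PB21}]\label{lem:cut}
The loads of a standard protocol for an MSR code lie in $\cP$. The loads of an unrestricted protocol for any MDS code satisfy \eqref{eq:cut} for $|A|\ge r$.
\end{lemma}
\begin{proof}
By induction on the list of transmissions, the output of $f$ is determined by the inputs of the helpers outside $A$ and by the messages that leave $A$.

If $|A|\ge r$, fix the contents of the at most $k-1$ nodes in $D\setminus A$. Then $C_f$ still takes $q^l$ values, so $x(A)\ge l$.

If $|A|<r$ and the protocol is standard, extend $A$ to a set $A'\subset D$ of size $r$ and fix the contents of the $k-1$ nodes in $D\setminus A'$. Again $C_f$ takes $q^l$ values. It is determined by the symbols $S_i$, $i\in A'\setminus A$, and the messages that leave $A$. Hence $l\le(r-|A|)\beta+x(A)$.
\end{proof}

For $d=k+1$, unrestricted protocols can gain very little.

\begin{proposition}\label{prop:unres}
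Let $d=k+1$. Every unrestricted protocol for an MDS code, linear or not, has cost at least $\bLP-\beta$.
\end{proposition}
\begin{proof}
Its loads satisfy \eqref{eq:cut} for $|A|\ge2$. For distinct helpers $i,j$ we have $x(\{i\})+x(\{j\})\ge x(\{i,j\})\ge2\beta$, so at most one helper has $x(\{i\})<\beta$. Raising the load of one arc out of this helper by at most $\beta$ gives a vector in $\cP$.
\end{proof}

\subsection{The main result}
\begin{theorem}\label{thm:main}
Let $1\le k\le n-2$ and $d=k+1$. For every finite field $\ff$ and every $\epsilon>0$ there is an $\ff$-linear $(n,k,d,l)$ MSR code with the following property. For every graph $G$, failed node $f$, helper set $D$, and vector $x\in\cP$, there is a linear standard protocol whose load on each arc $e$ is at most $x_e+\epsilon\beta$, and is zero if $x_e=0$.
\end{theorem}

Applying the theorem with $\epsilon/n^2$ in place of $\epsilon$, and comparing with the lower bounds above, we obtain the following.

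\begin{corollary}\label{cor:cost}
For $d=k+1$ and every $\epsilon>0$, one MSR code repairs every node of every graph, from every connected choice of helpers, at cost at most $\bLP+\epsilon\beta$. No standard protocol for an MSR code costs less than $\bLP$, and no unrestricted protocol for an MDS code costs less than $\bLP-\beta$.
\end{corollary}

If $n=k+2$, the set $D$ consists of all the surviving nodes, so the last bound applies to every protocol on $G$. Since $\bLP\ge d\beta$, the gap of $\beta=l/2$ is at most a fraction $1/(n-1)$ of $\bLP$.

\section{Computing a linear map on a network}\label{sec:network}
In this section $r\ge1$ is arbitrary. Fix $f$, $D$, and an integer $N\ge1$. Let $\Gamma$ be a directed multigraph on $D\cup\{f\}$ with no loops and no edges leaving $f$. We call its edges \emph{links}, and write $\In(i)$ and $\Out(i)$ for the sets of links that enter and leave $i$. We say that $\Gamma$ is \emph{admissible} if
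\begin{itemize}
\item at least $N$ links leave every nonempty set $A\subset D$, and
\item at least $rN$ links leave every set $A\subset D$ that contains both ends of some link.
\end{itemize}

Let $\KK=\ff(z)$, let $\pi\in\ff[z]$ be irreducible, and let $\cO\subset\KK$ be the ring of fractions whose denominators are prime to $\pi$. For every $s$ we have $\cO/\pi^s\cO=\ff[z]/(\pi^s)$. Thus each $m\in\cO$ has unique \emph{digits} $m^{(0)},m^{(1)},\ldots\in\ff[z]$, of degree less than $\deg\pi$, such that $m\equiv\sum_{j<s}m^{(j)}\pi^j\pmod{\pi^s}$ for all $s$. The digits are $\ff$-linear functions of $m$. We give $\KK$ the $\pi$-adic topology. The field operations are continuous in it, and the sets $\cO$ and $\pi\cO$ are open.

\subsection{Sending the digits}
Let $U=(U_i)_{i\in D}$ be a tuple of $rN\times N$ matrices over $\cO$. We say that $\Gamma$ \emph{realizes} $U$ if there are columns $g_e\in\cO^{rN}$, rows $b_e\in\cO^{N}$, and scalars $a_{e,e'}\in\pi\cO$ such that for every $i\in D$
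\begin{align}
g_e&=\sum_{e'\in\Out(i)}a_{e,e'}\,g_{e'}\quad\text{for all }e\in\In(i),\label{eq:g}\\
U_i&=\sum_{e\in\Out(i)}g_e\,b_e .\label{eq:U}
\end{align}
The vector $g_e$ records how a symbol placed on the link $e$ affects the output. Divisibility of the $a_{e,e'}$ by $\pi$ acts as a delay.

\begin{lemma}\label{lem:digits}
Suppose that $\Gamma$ realizes $U$ and that each $i\in D$ holds a vector $y_i\in\ff[z]^N$. For every $s$ there is an $\ff$-linear protocol in which each link carries $s\deg\pi$ symbols of $\ff$ and $f$ learns $\sum_{i\in D}U_iy_i$ modulo $\pi^s$.
\end{lemma}
\begin{proof}
Consider the system
\begin{equation}\label{eq:m}
m_{e'}=b_{e'}y_i+\sum_{e\in\In(i)}a_{e,e'}m_e,\quad i\in D,\ e'\in\Out(i).
\end{equation}
Its matrix is congruent to the identity modulo $\pi$, so it has a unique solution with all $m_e\in\cO$.

Since $a_{e,e'}\in\pi\cO$, the residue of $m_{e'}$ modulo $\pi^{j+1}$ is an $\ff$-linear function of $y_i$ and of the residues of $m_e$, $e\in\In(i)$, modulo $\pi^j$. Hence in rounds $j=0,\dots,s-1$ every link $e'$ can carry the digit $m_{e'}^{(j)}$, computed from what was received in the earlier rounds.

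Multiply \eqref{eq:m} by $g_{e'}$ and sum over $e'\in\Out(i)$. By \eqref{eq:g} and \eqref{eq:U},
$$
\sum_{e'\in\Out(i)}g_{e'}m_{e'}=U_iy_i+\sum_{e\in\In(i)}g_em_e .
$$
When we sum over $i\in D$, the links between helpers cancel, and we obtain $\sum_{e\in\In(f)}g_em_e=\sum_iU_iy_i$. The $g_e$ have entries in $\cO$, so $f$ can evaluate the left-hand side modulo $\pi^s$.
\end{proof}

\subsection{An open set of realizable maps}
Given vectors $g_e$, let $V_i\subset\KK^{rN}$ be the $\KK$-span of $\{g_e:e\in\Out(i)\}$.

\begin{lemma}\label{lem:base}
If $\Gamma$ is admissible, then \eqref{eq:g} has a solution with $g_e\in\cO^{rN}$ and $a_{e,e'}\in\pi\cO$ such that $\dim V_i\ge N$ for all $i\in D$, and
\begin{equation}\label{eq:trans}
V_i+V_j=\KK^{rN}
\end{equation}
whenever $i,j\in D$ are joined by a link.
\end{lemma}
\begin{proof}
Put $a_{e,e'}=\pi\alpha_{e,e'}$. Regard the $\alpha_{e,e'}$ and the entries of $g_e$, $e\in\In(f)$, as variables. Then \eqref{eq:g} is a square linear system for the other vectors $g_e$. Whenever the variables take values in $\ff[z]$, its determinant is congruent to $1$ modulo $\pi$, and the solution has entries in $\cO$. In particular, these entries are rational functions of the variables, with the determinant as a common denominator.

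Let $B=\{i\}$ and $\rho=N$, or let $B$ consist of the two ends of a link between helpers and $\rho=rN$. By admissibility and Menger's theorem, there are $\rho$ link-disjoint paths from $B$ to $f$. Set $\alpha_{e,e'}=1$ if $e'$ follows $e$ on one of these paths, and $\alpha_{e,e'}=0$ otherwise. Give the last links of the paths distinct unit vectors, and the other links into $f$ the zero vector. The vectors of the first links of the paths are then distinct unit vectors multiplied by powers of $\pi$. Thus some $\rho\times\rho$ minor formed from these vectors is a nonzero rational function of the variables.

The product of the numerators of these minors, over all choices of $B$, is a nonzero polynomial over $\KK$. Since $\ff[z]$ is infinite, this polynomial is nonzero at some point with coordinates in $\ff[z]$. That point gives the required solution.
\end{proof}

The next lemma is the central step. Condition \eqref{eq:trans} says that adjacent spaces meet transversally, so their intersection survives when they are moved independently of each other.

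\begin{lemma}\label{lem:open}
If $\Gamma$ is admissible, then there are a tuple $U^0$ over $\cO$ and an integer $\nu\ge1$ such that $\Gamma$ realizes every tuple $U$ over $\cO$ with $U\equiv U^0\pmod{\pi^\nu}$.
\end{lemma}
\begin{proof}
Take $g_e$, $a_{e,e'}$, and $V_i$ from Lemma~\ref{lem:base}. Let the columns of $U_i^0$ be $N$ independent vectors among $g_e$, $e\in\Out(i)$. Then \eqref{eq:U} holds for $U^0$ with rows $b_e$ whose entries are $0$ and $1$.

We construct data $g'_e,a'_{e,e'},b'_e$ over $\KK$ that satisfy \eqref{eq:g} and \eqref{eq:U} for $U$ and tend to $g_e,a_{e,e'},b_e$ as $U\to U^0$. Every square matrix inverted below tends to the identity, so it is invertible once $U$ is close enough to $U^0$.

\emph{The spaces.} Fix a left inverse $R_i$ of $U_i^0$ over $\KK$, and put
$$
\gamma_i=I+(U_i-U_i^0)R_i,\qquad V_i'=\gamma_iV_i .
$$
Then $\gamma_i\to I$ and $\gamma_iU_i^0=U_i$. Hence $V_i'$ has the same dimension as $V_i$ and contains the columns of $U_i$. Fix a matrix $H_i$ of full row rank with kernel $V_i$; it has no rows if $V_i=\KK^{rN}$. The matrix $H_i'=H_i\gamma_i^{-1}$ has kernel $V_i'$ and tends to $H_i$.

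\emph{The vectors.} For a link $e$ from $i$ to a helper $j$, put
$$
Q_e=\begin{bmatrix}H_i\\H_j\end{bmatrix},\qquad Q'_e=\begin{bmatrix}H'_i\\H'_j\end{bmatrix}.
$$
For a link $e$ from $i$ to $f$, put $Q_e=H_i$ and $Q_e'=H_i'$. In both cases $Q_eg_e=0$, by the definition of $V_i$ and by \eqref{eq:g}.

The row spaces of $H_i$ and $H_j$ are the annihilators of $V_i$ and $V_j$, and by \eqref{eq:trans} they intersect trivially. So $Q_e$ has full row rank and admits a right inverse $Q_e^+$. Define
$$
g'_e=g_e-Q_e^+\,(Q'_eQ_e^+)^{-1}\,Q'_e\,g_e ,
$$
with $g_e'=g_e$ if $Q_e$ has no rows. Then $Q'_eg'_e=0$. In other words, $g'_e\in V'_i$ for every link $e$ that enters or leaves the helper $i$. Moreover $g'_e\to g_e$, because $Q'_eg_e\to Q_eg_e=0$.

\emph{The coefficients.} Choose links in $\Out(i)$ whose vectors $g_e$ form a basis of $V_i$. Let $M_i$ and $M_i'$ be the matrices whose columns are the vectors $g_e$ and $g'_e$ of these links, and fix a left inverse $L_i$ of $M_i$. Since $L_iM_i'\to I$, the columns of $M_i'$ are independent, and so they form a basis of $V_i'$. The coordinates of $w\in V_i'$ in this basis are $(L_iM'_i)^{-1}L_iw$, and they tend to zero if $w$ does.

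The vectors
$$
g'_e-\sum_{e'\in\Out(i)}a_{e,e'}g'_{e'},\qquad e\in\In(i),
$$
and the columns of $U_i-\sum_{e\in\Out(i)}g'_eb_e$ lie in $V'_i$ and tend to zero. Adding their coordinates to the corresponding $a_{e,e'}$ and to the entries of $b_e$ gives coefficients $a'_{e,e'}\to a_{e,e'}$ and $b'_e\to b_e$ for which \eqref{eq:g} and \eqref{eq:U} hold exactly.

Finally, $\cO$ and $\pi\cO$ are open. Thus, for $U$ close enough to $U^0$, the entries of $g'_e$ and $b'_e$ lie in $\cO$ and $a'_{e,e'}\in\pi\cO$.
\end{proof}

\section{One MSR code for all graphs}\label{sec:code}
We give the construction for an arbitrary repair degree $k\le d\le n-1$. Let $x$ be a nonnegative vector indexed by all the pairs $(u,v)$ with $u\in D$, $v\in D\cup\{f\}$, and $u\ne v$. Call $x$ \emph{transversal} if $x(A)\ge\beta$ for every nonempty $A\subset D$, and $x(A)\ge l$ for every $A\subset D$ that contains both ends of a pair of positive load.

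\begin{theorem}\label{thm:general}
For all $1\le k\le d\le n-1$, every finite field $\ff$, and every $\epsilon>0$, there is an $\ff$-linear $(n,k,d,l)$ MSR code with the following property. For every $f$, $D$, and transversal vector $x$, there is a linear standard protocol whose load on each pair $e$ is at most $x_e+\epsilon\beta$, and is zero if $x_e=0$.
\end{theorem}

If $r=2$, every vector in $\cP$, extended by zeros to the nonadjacent pairs, is transversal. Thus Theorem~\ref{thm:main} is a special case of this statement. We prove it in the next two subsections.

\subsection{The construction}
Put $m=n-k$ and fix an integer $N\ge2/\epsilon$. Consider all the triples $\sigma=(f,D,\Gamma)$ in which $|D|=d$ and $\Gamma$ is admissible with at most $rN$ parallel links on each pair. There are finitely many of them. Assign to them distinct monic irreducible polynomials $\pi_\sigma\in\ff[z]$, and let $U^\sigma$ and $\nu_\sigma$ be given by Lemma~\ref{lem:open} for $\Gamma$ and $\pi_\sigma$. Choose one more monic irreducible polynomial $\pi_0$ such that the field $\ff[z]/(\pi_0)$ contains $nr$ distinct elements $\lambda_{i,u}$, where $i\in[n]$ and $0\le u<r$.

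By the Chinese remainder theorem, there are $mN\times N$ matrices $h_{i,u}$ over $\ff[z]$ that satisfy the following congruences. First,
\begin{equation}\label{eq:vand}
h_{i,u}\equiv(1,\lambda_{i,u},\dots,\lambda_{i,u}^{m-1})^T\otimes I_N\pmod{\pi_0}.
\end{equation}
Second, for each $\sigma=(f,D,\Gamma)$ let $j_1<\dots<j_{m-r}$ be the nodes outside $D\cup\{f\}$, and let $e_1,\dots,e_{m-r}$ be the unit columns of length $m-r$. We require that, modulo $\pi_\sigma^{\nu_\sigma}$ and for all $u$,
\begin{equation}\label{eq:local}
h_{i,u}\equiv\begin{bmatrix}U_i^\sigma\\0\end{bmatrix}\ \ (i\in D),\qquad
h_{j_t,u}\equiv\begin{bmatrix}0\\e_t\otimes I_N\end{bmatrix},
\end{equation}
where the upper blocks have $rN$ rows.

Let $\delta\ge1$ exceed the degrees of all the entries of the $h_{i,u}$, and put
$$
c=mN\delta+\max_\sigma\deg\pi_\sigma .
$$
Now choose an integer $T>\max\{mN\delta,\,2(r+1)c/\epsilon\}$ and an irreducible polynomial $\varphi$ of degree $T$. Let $\LL=\ff[z]/(\varphi)$.

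Any $m$ of the blocks $h_{i,u}$ with distinct indices $(i,u)$ form a square matrix whose determinant is nonzero by \eqref{eq:vand} and has degree less than $T$. Therefore
\begin{equation}\label{eq:mds}
\text{any $m$ blocks form an invertible matrix over $\LL$.}
\end{equation}

Node $i$ stores a vector $c_{i,a}\in\LL^N$ for each $a\in\{0,\dots,r-1\}^n$. The code $\cC$ is defined by the equations
\begin{equation}\label{eq:pc}
\sum_{i=1}^nh_{i,a_i}c_{i,a}=0\quad\text{for all }a .
\end{equation}
By \eqref{eq:mds}, the contents of any $k$ nodes extend to exactly one codeword. So $\cC$ is an MDS code over $\ff$ with $l=r^nNT$.

\subsection{The repair}
Fix $f$. Let $a(f,u)$ denote $a$ with its $f$th entry replaced by $u$. The helper symbol $S_i$ consists of the vectors
$$
y_{i,a}=\sum_{u=0}^{r-1}c_{i,a(f,u)}\in\LL^N,\qquad a_f=0,
$$
and so it has $r^{n-1}NT=\beta$ symbols of $\ff$. Summing \eqref{eq:pc} over the $f$th entry of $a$ gives
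\begin{equation}\label{eq:sum}
\sum_{u=0}^{r-1}h_{f,u}c_{f,a(f,u)}+\sum_{i\ne f}h_{i,a_i}y_{i,a}=0 .
\end{equation}
If the $y_{i,a}$ are known for $i\in D$, this equation has $r+(m-r)$ unknown vectors, and by \eqref{eq:mds} it determines them. Hence $\cC$ is an MSR code.

Now let $x$ be transversal. Replacing each $x_e$ by $\min\{x_e,l\}$ preserves this property, so assume that $x_e\le l$. Let $\Gamma$ have $\lceil Nx_e/\beta\rceil\le rN$ links on each pair $e$. Then $\Gamma$ is admissible. Put $\sigma=(f,D,\Gamma)$, $\pi=\pi_\sigma$, and $\nu=\nu_\sigma$. We treat each of the $r^{n-1}$ indices $a$ with $a_f=0$ separately.

We first eliminate the nodes that do not help. Write
$$
\big[h_{j_1,a_{j_1}}\ \cdots\ h_{j_{m-r},a_{j_{m-r}}}\big]=\begin{bmatrix}X\\Y\end{bmatrix},
$$
where $Y$ is square, and put
$$
Z=\big[(\det Y)I_{rN}\ \ -X\adj Y\big].
$$
If $m=r$, let $Z=I_{rN}$. The matrix $Z$ annihilates the blocks $h_{j_t,a_{j_t}}$.

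By \eqref{eq:local} we have $X\equiv0$ and $Y\equiv I$ modulo $\pi^\nu$. In particular $\det Y$ is a nonzero polynomial, and its degree is less than $T$. So over $\LL$ the matrix $Z$ has rank $rN$, and its kernel is exactly the span of the columns of these blocks. By \eqref{eq:mds}, the matrix $Z[h_{f,0}\ \cdots\ h_{f,r-1}]$ is then invertible over $\LL$. Multiplying \eqref{eq:sum} by $Z$, we see that $f$ recovers all the $c_{f,a(f,u)}$ from the residue modulo $\varphi$ of
$$
w=\sum_{i\in D}U_iy_{i,a},\qquad U_i:=Zh_{i,a_i}.
$$

Represent the entries of $y_{i,a}$ by polynomials of degree less than $T$. The entries of $U_i$ are polynomials of degree at most $mN\delta$, so the entries of $w$ have degree less than $T+mN\delta$. Hence $w$ itself, and with it its residue modulo $\varphi$, is determined by its residue modulo $\pi^s$, where
$$
s=\lceil(T+mN\delta)/\deg\pi\rceil .
$$

Modulo $\pi^\nu$ we have $Z\equiv[I\ \ 0]$, and therefore $U_i\equiv U_i^\sigma$ by \eqref{eq:local}. By Lemma~\ref{lem:open}, $\Gamma$ realizes $U$. By Lemma~\ref{lem:digits}, $f$ learns $w$ modulo $\pi^s$ while each link carries $s\deg\pi\le T+c$ symbols.

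The load on a pair $e$ is zero if $x_e=0$, and in general it is at most
\begin{align*}
r^{n-1}\Big\lceil\frac{Nx_e}{\beta}\Big\rceil(T+c)
&\le\Big(x_e+\frac\beta N\Big)\Big(1+\frac cT\Big)\\
&\le x_e+\frac\beta N+\frac{(r+1)c}{T}\beta\le x_e+\epsilon\beta .
\end{align*}
All the operations are $\ff$-linear. This completes the proof of Theorems~\ref{thm:general} and~\ref{thm:main}.\qed

\subsection{Noisy edges}
The best use of edges that are noisy channels is another question raised in \cite{PB21}. For $d=k+1$ it is answered by Theorem~\ref{thm:main}. Suppose that the arcs are independent discrete memoryless channels, and that the arc $e$ has capacity $\kappa_e>0$, measured in symbols of $\ff$ per use. We repair $M$ independent uniformly random codewords jointly, starting from their helper symbols, and use the arc $e$ at most $M\tau_e$ times according to a fixed schedule.

\begin{corollary}
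Let $d=k+1$. If for some MSR code the error probability tends to zero as $M\to\infty$, then $(\kappa_e\tau_e)_e\in\cP$. Conversely, if $(\kappa_e\tau_e)_e\in\cP$, then for the code of Theorem~\ref{thm:main} it tends to zero with $\tau_e+2\epsilon\beta/\kappa_e$ in place of $\tau_e$.
\end{corollary}
\begin{proof}
For the second claim, run $M$ copies of the protocol of Theorem~\ref{thm:main} in parallel. Protect each of its finitely many transmissions by a channel code of rate close to capacity.

For the first claim, fix $A\subset D$ and let $W$ be the lost data. Let $B$ consist of the contents of $D\setminus A$ if $|A|\ge2$. If $|A|=1$, let it consist of the symbols of one helper outside $A$ and the contents of the other $k-1$. As in Lemma~\ref{lem:cut}, the $q$-ary entropy satisfies $H(W|B)\ge M\beta\min\{|A|,2\}$.

Let $R$ be the noise in the channels whose senders lie outside $A$. Let $\xi_t$ and $\zeta_t$ be the input and the output in the $t$th use of an arc leaving $A$. The output of $f$ is a function of $B$, $R$, and $\zeta=(\zeta_t)_t$, and $R$ is independent of $(W,B)$. Given $\xi_t$, the output $\zeta_t$ is independent of $(W,B,R,\zeta_1,\dots,\zeta_{t-1})$. By Fano's inequality and the chain rule,
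\begin{align*}
H(W|B)&\le I(W;\zeta\,|\,B,R)+o(M)\\
&\le\sum_tI(\xi_t;\zeta_t)+o(M).
\end{align*}
The last sum is at most $M\sum\kappa_e\tau_e$, taken over the arcs that leave $A$.
\end{proof}

\section{Examples of graphs}\label{sec:examples}
From now on $d=k+1$. On a spanning tree rooted at $f$, Lemma~\ref{lem:cut} requires $\beta$ symbols from each leaf and $2\beta$ symbols from every other helper, and IP attains this \cite{PB21}. The optimal cost of a standard protocol on a tree is therefore
\begin{equation}\label{eq:tree}
(d+\#\{\text{helpers that are not leaves}\})\,\beta .
\end{equation}

\vspace*{.05in}
1. \emph{The example of \cite[Sec.~V-C]{PB21}.} Six helpers form a clique, and three of them are adjacent to $f$. Put the load $\beta$ on the three arcs into $f$, and the load $\beta/4$ on every arc that leaves one of the other three helpers. This vector lies in $\cP$ and has cost $6.75\beta$, which is the value of the program found in \cite{PB21}. By Theorem~\ref{thm:main} this cost is approached, whereas the best tree costs $7\beta$.

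\vspace*{.05in}
2. \emph{The complete bipartite graph $K_{2,t}$, $t\ge3$.} Let $f$ and the helper $0$ form one side, and let the helpers $1,\dots,t$ form the other. The best tree costs $(t+2)\beta$. The loads $x_{0j}=\beta/(t-1)$ and $x_{jf}=\beta$ lie in $\cP$ and have cost $t^2\beta/(t-1)$.

This cost is optimal. Summing \eqref{eq:cut} over the sets $\{0,j\}$ gives
$$
(t-1)\,x(\{0\})+\sum_jx(\{j\})\ge2t\beta ,
$$
and adding $(t-2)\sum_jx(\{j\})\ge(t-2)t\beta$ gives $(t-1)\sum_ex_e\ge t^2\beta$. For $t=3$ the cost drops from $5\beta$ to $4.5\beta$.

\vspace*{.05in}
The second example also shows that, unlike IP, the saving depends on the choice of the code. The next proposition applies, for instance, to the $(5,3,4,2)$ product-matrix code \cite{Rashmi11} on $K_{2,3}$. Related obstructions for scalar $[4,2]$ codes appear in \cite{Sun26}.

\begin{proposition}
Take a linear MSR code with $l=2$ and $d=k+1=t+1$, and repair $\beta$ of its codewords jointly. Every linear standard protocol on $K_{2,t}$ costs at least $(t+2)\beta$.
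\end{proposition}
\begin{proof}
The helper symbols of one codeword determine $C_f$, and for a given $C_f$ any $k-1$ of them take all values. So these $d$ symbols are linearly independent. The protocol must therefore compute the map $\sum_iu_i\otimes y_i$ on all inputs $y_i\in\ff^\beta$, for certain vectors $u_i\in\ff^2$. Any two of the $u_i$ are independent, because $C_f$ takes all values when the other $k-1$ helpers are fixed.

For each transmitted symbol $e$, let $g_e\in\ff^2\otimes\ff^\beta$ be the change in the output caused by adding $1$ to this symbol. Let $V_i$ be the span of the $g_e$ over the symbols sent by $i$. A helper affects the output only through what it sends. So $V_i$ contains $u_i\otimes\ff^\beta$, and it contains $g_e$ for every symbol that $i$ receives. In particular,
$$
V_i=u_i\otimes\ff^\beta+\ff^2\otimes B_i
$$
for some subspace $B_i\subset\ff^\beta$, and $i$ sends at least $\beta+\dim B_i$ symbols.

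The space $V_0$ is spanned by the spaces $V_0\cap V_j=u_0\otimes B_j+u_j\otimes B_0$, $1\le j\le t$. It contains $u_0\otimes\ff^\beta$, so $B_0+B_1+\dots+B_t=\ff^\beta$. Hence the cost is at least $(t+1)\beta+\beta$.
\end{proof}

\section{The optimal cost on random graphs}\label{sec:random}
In this section $k=n-2$ and $d=n-1$. On the complete graph the cost is $d\beta$, and we ask how much has to be added when most of the edges are absent. We begin with a deterministic estimate.

\begin{proposition}\label{prop:deg}
Suppose that all the degrees of a connected graph $G$ lie between $\Delta_0\ge2$ and $\Delta$. Then for every $f$
$$
\bLP\ge\Big(d+\frac{d-\Delta}{\Delta-1}\Big)\beta .
$$
If, in addition, at least $2\Delta$ edges leave every set $A$ with $\Delta_0\le|A|\le n-\Delta_0/2$, then
$$
\bLP\le\Big(d+\frac{d}{\Delta_0-1}+4\Big)\beta .
$$
\end{proposition}
\begin{proof}
Take $\beta$ as the unit. Let $x\in\cP$ have cost $X$, and put $b_i=x(\{i\})-1\ge0$. For adjacent helpers, the condition $x(\{i,j\})\ge2$ reads $x_{ij}+x_{ji}\le b_i+b_j$. For a neighbor $i$ of $f$ we have $x_{if}\le1+b_i$. Summing over all the edges gives
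$$
X\le\Delta\sum_ib_i+\Delta=\Delta(X-d)+\Delta ,
$$
which is the lower bound.

For the upper bound, put the load $\Delta_0/((\Delta_0-1)\deg i)$ on each arc out of $i$, and add $4/\deg f$ to each arc into $f$. The cost is as stated. Let $A\subset D$ have size $s$. Each vertex of $A$ has at most $s-1$ neighbors in $A$, so
$$
x(A)\ge\frac{s(\Delta_0-s+1)}{\Delta_0-1}.
$$
This is at least $1$ for $s=1$ and at least $2$ for $2\le s\le\Delta_0-1$. If $\Delta_0\le s\le n-\Delta_0/2$, then at least $2\Delta$ arcs leave $A$, each of load at least $1/\Delta$. If $s>n-\Delta_0/2$, then $A$ contains more than half of the neighbors of $f$, and the added loads alone exceed $2$.
\end{proof}

\begin{theorem}
Let $G$ be the Erd\H{o}s--R\'enyi graph with edge probability $p$, where $p\to0$ and $np/\ln n\to\infty$. With probability tending to one, the following holds for all $f$. We have
$$
\bLP=\Big(n+\frac{1+o(1)}p\Big)\beta ,
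$$
while every standard protocol confined to a spanning tree costs at least
$$
\Big(n+(1-o(1))\frac{\ln(np)}p\Big)\beta .
$$
\end{theorem}
\begin{proof}
By the Chernoff bound, with high probability all the degrees are $(1+o(1))np$. The expected number of edges that leave a set of size $s\le n/2$ is at least $snp/2$, so the probability that there are fewer than $snp/4$ is at most $e^{-snp/16}$. Since $\sum_{s\ge1}n^se^{-snp/16}\to0$, with high probability every such set has at least $snp/4$ outgoing edges. Both parts of Proposition~\ref{prop:deg} then apply, and they give the first claim because $1/p\to\infty$.

In a spanning tree rooted at $f$, the helpers that are not leaves form, together with $f$, a dominating set of $G$. In view of \eqref{eq:tree}, it suffices to show that for each fixed $\eta\in(0,1)$ there is, with high probability, no dominating set of size $s=\lfloor(1-\eta)\ln(np)/p\rfloor$. The expected number of such sets is at most
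$$
\exp\big(s\ln(en/s)-(n-s)(1-p)^s\big).
$$
Here $s=o(n)$ and $s\ln(en/s)=O(\ln^2(np)/p)$. For large $n$ we also have $(1-p)^s\ge(np)^{-1+\eta/2}$, so the subtracted term is at least $(np)^{\eta/2}/(2p)$. The expectation therefore tends to zero.
\end{proof}

By Corollary~\ref{cor:cost}, the first expression is the optimal cost over all MDS codes with two parities and all protocols, and one code attains it at every node. The overhead of the best tree, relative to the complete graph, is larger by a factor of at least $(1-o(1))\ln(np)$.

\section{Conclusion}
For $d=k+1$, the loads with which the helper symbols of a suitable MSR code can be combined on a graph are described, up to an arbitrarily small excess, by the cut conditions alone. The linear program of Patra and Barg is thus the true cost of standard repair in this case. Reaching it requires, in general, both protocols that leave the repair tree and codes chosen to support them. The code can be fixed before the graph is known.

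The main case left open is $d>k+1$. There the cut conditions no longer force adjacent spaces $V_i$ and $V_j$ to be transversal, and the proof of Lemma~\ref{lem:open} breaks down. Since $(r/2)x$ is transversal for every $x\in\cP$, Theorem~\ref{thm:general} still approaches the cost $(r/2)\bLP$, but we do not claim that this is optimal. The same obstacle arises if nodes outside the helper set may act as relays. It would also be useful to close the gap of $\beta$ between standard and unrestricted protocols, and to find how small the node size can be for a given $\epsilon$.

\end{document}
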